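\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\ProofOf}[1]{\medskip\noindent{\bf Proof of #1.}\ \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the lower tail of the extreme eigenvalues\\ of random symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact exponential rate of the probability that the spectrum of a random symmetric matrix stops short of its typical edge by a small constant factor. The result holds for every bounded distribution of the entries, and so covers the norm of a random sign matrix and the second eigenvalue of $G(n,p)$. The proof integrates out a perturbation of low rank, after which the entries can be exchanged for Gaussian ones at the scale $e^{n^2}$.
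\end{abstract}

\section{Introduction}

Let $\nu$ be a probability measure on $[-1,1]$ with variance $\sigma^2>0$. Let $A$ be the random symmetric matrix of order $n$ whose entries above the diagonal are independent with law $\nu$; the diagonal entries are arbitrary numbers in $[-1,1]$. Denote its eigenvalues by $\delta_1\ge\dots\ge\delta_n$, and put $\lambda_1=\max(|\delta_1|,|\delta_n|)$ and $\lambda_2=\max(|\delta_2|,|\delta_n|)$. Their typical size is classical \cite{FK}.

\medskip\noindent{\bf The edge of the spectrum.}
{\em With probability tending to $1$, both $\delta_2$ and $-\delta_{n-1}$ equal $(2\sigma+o(1))\sqrt n$. If $\nu$ has mean zero, so do $\delta_1$ and $-\delta_n$.}
\medskip

Krivelevich and Vu \cite{KV} bounded the probability that an extreme eigenvalue deviates by $t$ by $e^{-ct^2}$ (see also \cite{AKV}). They asked how tight this is in the various ranges of $t$, especially for important particular distributions. At the natural scale $t\asymp\sqrt n$ the two tails differ. The upper tail is exponential in $n$, and its rate was obtained by Guionnet and Husson \cite{GH} for sign matrices and in \cite{AGH,CDG} for more general entries. The lower tail is at most $e^{-cn^2}$, by the inequalities of Guionnet and Zeitouni \cite{GZ}, since a positive fraction of all eigenvalues must move.

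To our knowledge, the rate of the lower tail has been found only for ensembles with an explicit eigenvalue density, such as the Gaussian one \cite{BDG,DM,WZ}. It is derived there from the large deviation principle for the spectral measure \cite{BG}. Such principles are also known for heavy-tailed and for sparse entries \cite{BC,Au}. For bounded entries none is known, and even for a small perturbation of a Gaussian matrix the recent paper \cite{BH} obtains only a formal expansion.

Here we determine the rate for every $\nu$, on an interval below the edge whose length does not depend on $n$. We begin with the best known example.

\begin{theorem}\label{th1}
Let $\nu$ be uniform on $\{-1,1\}$. There is $x_0<2$ such that for $x_0<x<2$,
$$\lim_{n\to\infty}-\frac1{n^2}\log\Pr[\lambda_1\le x\sqrt n]=\frac38-\frac2{x^2}+\frac2{x^4}+\frac12\log\frac2x .$$
\end{theorem}

In general we confine the spectrum from $r=1$ or $r=2$ sides. For $0<t\le1$ define $a,y,J$ by the following table.
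$$\begin{array}{c|ccc}
 &a(t)&y(t)&J(t)\\ \hline
r=1&(1-t)^2(1+t)&(1+t)/\sqrt{1+t-t^2}&\frac18(1-t)(1-3t)+\frac14\log(1+t-t^2)\\[2pt]
r=2&(1-t)^2&2/\sqrt{2-t}&\frac18(t^2-1)+\frac14\log(2-t)
\end{array}$$
For $0\le c\le1/2$ there is a unique $m_c$ such that the probability measure $\nu_c\propto e^{-c(z-m_c)^2/2}\nu(dz)$ has mean $m_c$, because this mean is a contraction of $m_c$. Let $D_c$ be the variance of $\nu_c$. For $t$ near $1$, let $c$ be the small solution of $cD_c=a(t)$, and set
\begin{equation}\label{rate}
x=y(t)\sqrt{D_c},\qquad I_r(x)=J(t)+\tfrac12\KL(\nu_c|\nu),
\end{equation}
where $\KL$ is relative entropy. At $t=1$ we have $x=2\sigma$ and $dx/dt>0$. Thus (\ref{rate}) defines a continuous function $I_r$ to the left of $2\sigma$.

\begin{theorem}\label{th2}
For every $\nu$ there is $x_0<2\sigma$ such that for $x_0<x<2\sigma$ and fixed $k\ge2$,
\begin{align*}
\Pr[\delta_k\le x\sqrt n]&=e^{-(I_1(x)+o(1))n^2},\\
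\Pr[\delta_k\le x\sqrt n,\ \delta_{n+1-k}\ge-x\sqrt n]&=e^{-(I_2(x)+o(1))n^2}.
\end{align*}
If $\nu$ is symmetric, this also holds for $k=1$. If $\nu$ has positive mean, then $\Pr[\lambda_2\le x\sqrt n]=e^{-(I_2(x)+o(1))n^2}$.
\end{theorem}

For signs $\nu_c=\nu$, and we get Theorem \ref{th1}. For $\nu$ Bernoulli we get the lower tail of the second eigenvalue of $G(n,p)$, for every fixed $0<p<1$. In that case $\nu_c$ is again Bernoulli, and the entropy term is the price of a change in the edge density.

The main obstacle is that a bound on an extreme eigenvalue is very sensitive to a single entry, so Lindeberg's replacement method does not apply directly. We split the rows into groups and integrate over a common shift of the rows of each group. This perturbation has low rank. H\"older's inequality then shows that each group, conditioned on the rest of the matrix, is subgaussian. We prove that inner products of independent subgaussian vectors are asymptotically mixtures of Gaussians. So the constraint acts on a block of entries as a Gaussian weight, and blocks can be replaced one at a time.

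Section 2 collects what we need about Gaussian matrices. Section 3 proves Theorem \ref{th2} from two lemmas, which are proved in Section 4. Section 5 contains remarks.

We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\mathbf J$ for the all one matrix. The function $\det_+$ equals $\det$ on positive definite matrices and $0$ elsewhere. The letter $C$ denotes constants that may change from line to line.

\section{Gaussian rates}

Fix $r$, and let $W=\{1\}$ if $r=1$ and $W=\{1,-1\}$ if $r=2$. A symmetric matrix $B$ is {\em $v$-confined} if $wB\preceq v\sqrt n\,\Id$ for all $w\in W$. It is {\em $(v,\ep)$-confined} if each $wB$ has at most $\ep n$ eigenvalues above $(v+\ep)\sqrt n$.

Let $G$ be a GOE matrix, with variance $1$ off the diagonal and $2$ on it. The spectral measure of $G/\sqrt n$ satisfies a large deviation principle with speed $n^2$ and good rate function \cite{BG}
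$$\mathcal I(\mu)=\tfrac14\int\lambda^2d\mu-\tfrac12\iint\log|\lambda-\lambda'|\,d\mu\,d\mu-\tfrac38 .$$
Moreover, $G$ is $v$-confined with probability $e^{-(\mathcal I(\mu_v)+o(1))n^2}$, where $\mu_v$ is the unique minimizer of $\mathcal I$ among measures on $\{\lambda:w\lambda\le v,\ w\in W\}$ \cite{BDG,WZ}. This minimizer \cite{DM,WZ} is the law of $v-2\sqrt t(1-\cos\theta)$, where $\theta\in[0,\pi]$ has density
\begin{align*}
&\tfrac1\pi(1+(1-t)\cos\theta-t\cos2\theta),&&v=(3t-1)/\sqrt t&&(r=1),\\
&\tfrac1\pi(1-t\cos2\theta),&&v=2\sqrt t&&(r=2).
\end{align*}
Its mean $\ell$ is $-(1-t)^2/\sqrt t$ for $r=1$ and $0$ for $r=2$. Put $u=v-\ell$ and $\Phi(u)=\mathcal I(\mu_v)-\ell^2/4$. Substitution gives
\begin{equation}\label{Phi}
u=y\sqrt{1-a},\qquad \Phi(u)=J-\tfrac a4-\tfrac14\log(1-a),\qquad u\Phi'(u)=-\tfrac a2 .
\end{equation}
Set $\Phi(u)=0$ for $u\ge2$. Since $u$ increases and $a$ decreases with $t$, the function $\Phi$ is convex in $\log u$.

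A bounded diagonal cannot shift the spectrum, so we need to remove the diagonal of $G$. Let $\beta$ divide $n$, and split $\{1,\dots,n\}$ into {\em groups} of size $\beta$. Write $G=G^\circ+G^d$, where $G^d$ consists of the diagonal $\beta\times\beta$ blocks.

\begin{lemma}\label{gauss}
For fixed $\beta$, the matrix $G^\circ$ is $u$-confined with probability at least $e^{-(\Phi(u)+o(1))n^2}$. It is $(u,\ep)$-confined with probability at most $e^{-(\Phi(u)-\ep'+o(1))n^2}$, where $\ep'\to0$ with $\ep$, independently of $\beta$ and locally uniformly in $u$.
\end{lemma}

\Proof The event $\|G^d-\ell\sqrt n\,\Id\|\le\ep\sqrt n$ is independent of $G^\circ$ and has probability $e^{-(\ell^2/4+O(\ep))n^2}$. If it holds and $G^\circ$ is $(u,\ep)$-confined, then $G$ is $(v,2\ep)$-confined. The second claim now follows from the large deviation upper bound, and its uniformity from monotonicity in $u$.

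Next condition $G$ on being $v$-confined. With probability tending to $1$, its spectral measure is close to $\mu_v$ and $\|G\|_2\le Cn$, so $\tr G/n=(\ell+o(1))\sqrt n$. The conditional law is rotation invariant. Hence, given such a spectrum, the entries of $G-(\tr G/n)\Id$ have bounded fourth moments. By a union bound over $\beta n$ entries, the event above has conditional probability tending to $1$. On that event $G^\circ$ is $(u+\ep)$-confined. The first claim follows by independence and the continuity of $\Phi$. \qed

\section{Proof of Theorem \ref{th2}}

Fix $x\ge\sigma$ close to $2\sigma$. Write $c_*,m_*,D,a,I$ for the corresponding values of $c,m_c,D_c,a(t),I_r(x)$. Then $a=c_*D$, and $c_*,a,I\to0$ as $x\to2\sigma$.

We first define the model in which the replacement takes place. It depends on the group size $\beta$ and on a number $0<\kappa<1$. Let $S$ be a union of groups. Let $\mathcal L_S$ be the space of symmetric matrices on $S$ with zero diagonal in which every off-diagonal block has the form $(p_i+q_j)$. The diagonal blocks are otherwise unrestricted. Lebesgue measure on $\mathcal L_S$ comes from the Euclidean norm of the entries above the diagonal. For a matrix $B$ on $S$ with zero diagonal put
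$$\Omega_S(B)=\prod_{w\in W}\int_{\mathcal L_S}\det{}_+(K_w)^{\kappa n/2}\,dL_w,\qquad K_w=\Id-\frac{w(B-L_w)}{x\sqrt n}.$$
We omit $S$ when $S=\{1,\dots,n\}$.

A {\em family} $\F$ is a finite indexed collection of nonzero finite measures on $\R$ with subgaussian tails. It defines a measure $\rho_\F$ on $\beta\times\beta$ blocks. Color the rows and the columns with $\lceil\log\beta\rceil$ colors, and assign a member of $\F$ to each pair of colors. This gives every entry a measure. Take their product, and average uniformly over all choices made. We also put
\begin{align*}
f_\F(c)&=\max_{\mu\in\F}\ \sup_m\ \log\int e^{-c(z-m)^2/2}d\mu(z),\\
g_\F(c)&=\max_{\mu\in\F}\ \sup_{\hat\mu}\Big(-\KL(\hat\mu|\mu)-\frac c2\int z^2d\hat\mu\Big),
\end{align*}
where $\hat\mu$ ranges over probability measures with mean zero.

Assign a family to each block above the diagonal, and let the diagonal blocks of $B$ vanish. Let $Z_S$ be the integral of $\Omega_S(B)$ against the product of the block measures. The normalized integrand is the {\em Gibbs measure}. We write $Z(\F)$ when all blocks use $\F$. Given $\psi>0$, put
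$$\tilde Z=\max_S e^{-\psi n(n-|S|)}Z_S\ \ge Z.$$
Call a measure $\mu$ {\em $(\varrho,\psi)$-regular} if its mass is at most $e^{\psi/100}$, its normalization $\bar\mu$ satisfies $\int e^{\varrho z^2}d\bar\mu\le2$, and either its mass is at most $e^{-\varrho}$ or $\bar\mu$ has variance at least $\varrho$.

``For large $\beta,n$'' means for $\beta$ large in terms of all other parameters, and then for all large multiples $n$ of $\beta$. The first lemma is the heart of the argument.

\begin{lemma}\label{compare}
Fix $\delta>0$ and families $\F_1,\dots,\F_k,\F'$. Let $Z$ and $\tilde Z$ refer to any assignment of the $\F_i$ to the blocks. The following hold for large $\beta,n$.

{\rm(a)} There is $c_\kappa$, depending only on $\kappa$ and $\sigma$, such that if all $f_{\F_i}\le g_{\F'}+\delta$ on $[0,c_\kappa]$, then $Z\le e^{\delta n^2}Z(\F')$.

{\rm(b)} For every $\varrho>0$ there are $\psi,\bar c>0$, depending only on $\varrho$ and $\sigma$, with the following property. Suppose that all measures are $(\varrho,\psi)$-regular, all $f_{\F_i}\le g_{\F'}+\delta$ on $[0,\bar c]$, $\delta\le\psi/20$ and $\tilde Z\ge e^{-\psi n^2/20}$. Then $\tilde Z\le e^{\delta n^2}\tilde Z(\F')$.
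\end{lemma}

\begin{lemma}\label{model}
Fix $\ep,\delta>0$. The following hold for large $\beta,n$.

{\rm(a)} $\Omega_S\le e^{\ep n^2}$. If $B$ is $(x-\delta)$-confined, then $\Omega(B)\ge e^{-(C_\delta\kappa+\ep)n^2}$, where $C_\delta$ depends only on $\delta$.

{\rm(b)} Under any Gibbs measure, $B$ is $(x,\ep)$-confined with probability at least $1/2$. (A matrix on $S$ is padded with zeros to order $n$.)

{\rm(c)} Allow each entry its own family, all with the same index set, the colors selecting the index. Then $Z$ is at most its value for some assignment of these families that is constant on every block.
\end{lemma}

From these we derive two further lemmas. For $|h|\le1$ let
$$\nu^h(dz)=e^{hz-C_1h^2}\nu(m_*+dz).$$
Put $\varphi(\tau)=\min(\tau^2,1)$. Given a finite set $\mathcal T\subset\R$, let $\D_\gamma(\mu)$ be the family, indexed by $\tau\in\mathcal T$, of the images of $e^{a\tau/2-\gamma\varphi(\tau)}\mu$ under $z\mapsto e^{\tau/2}z$.

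\begin{lemma}\label{value}
There are $C_1,\gamma>0$ and $x_0<2\sigma$, depending only on $\nu$, such that the following hold for $x_0<x<2\sigma$ and $\ep>0$.

{\rm(a)} For some $\kappa$ and $\mathcal T\subset(-\infty,1]$, we have $Z(\D_\gamma(\nu^0))\ge e^{-(I+\ep)n^2}$ for large $\beta,n$.

{\rm(b)} Take any $\kappa$ and $\mathcal T\subset(-\infty,1]$. Let entry $(i,j)$ use $\D_{\gamma/2}(\nu^{H_{ij}})$, where the $H_{ij}$ lie in a fixed finite subset of $[-1,1]$. Then $Z\le e^{-(I-\ep)n^2}$ for large $\beta,n$.
\end{lemma}

\begin{lemma}\label{repair}
For every $\eta>0$ there is $\ep>0$ with the following property. Suppose that for some $\beta$ and all large multiples $n$ of $\beta$ there is a random matrix $B$, with zero diagonal blocks, such that
\begin{enumerate}
\item its law has density at most $e^{(I+\ep)n^2}$ with respect to the product of copies of $\nu^0$;
\item $B$ is always $(x,\ep)$-confined;
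\item $E\exp\sum_{i<j}(H_{ij}B_{ij}-C_1H_{ij}^2)\le e^{\ep n^2}$ whenever all $|H_{ij}|\le1$.
\end{enumerate}
Then for all large $n$, the matrix $A-m_*\mathbf J$ is $(x+\eta)$-confined with probability at least $e^{-(I+\eta)n^2}$.
\end{lemma}

We first finish the proof of the theorem, assuming these lemmas.

\medskip\noindent{\bf The upper bound.} Let $x'<x$, and suppose that each $wA$ has at most $k$ eigenvalues above $x'\sqrt n$. Removing them writes $A$ as an $x'$-confined matrix plus a matrix $O$ of rank at most $2k$, with $\|O\|_1\le2kn$. Up to an error of norm $1$, there are $e^{O(n\log n)}$ choices of $O$. Fix one, and fix a small $\delta>0$.

Only $O(\sqrt n)$ diagonal entries of $O$ exceed $\delta\sqrt n$ in absolute value. Delete these indices, and at most $\beta$ more to make the order divisible by $\beta$. What remains of $A-O$, with its diagonal set to zero, is $(x-\delta)$-confined. By Lemma \ref{model}(a), this has probability at most $e^{(C_\delta\kappa+\ep)n^2}E\,\Omega(A-O)$.

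The entries of $A-O$ have translates of $\nu$ as their laws, and $\Omega$ ignores translations that are constant on blocks. So $E\,\Omega(A-O)\le Z(\{\nu^0\})$ by Lemma \ref{model}(c). Apply Lemma \ref{value}(b) with $\mathcal T=\{0\}$, and let $\ep,\kappa\to0$ and then $x\downarrow x'$. This gives all the upper bounds in the theorem.

\medskip\noindent{\bf The lower bound.} Take the Gibbs measure from Lemma \ref{value}(a), keeping track of the indices $\tau_{ij}$. Write its entries as $e^{\tau_{ij}/2}B_{ij}$. Dividing the two estimates of that lemma gives
$$E\exp\sum_{i<j}\Big(\frac\gamma2\varphi(\tau_{ij})+H_{ij}B_{ij}-C_1H_{ij}^2\Big)\le e^{2\ep n^2}$$
for $H_{ij}$ in any fixed finite grid. Since $|B_{ij}|\le2$, this holds for all $|H_{ij}|\le1$ with $3\ep$ in place of $2\ep$.

Condition on the event that $\sum\varphi(\tau_{ij})\le6\ep n^2/\gamma$ and that $(e^{\tau_{ij}/2}B_{ij})$ is $(x,\ep)$-confined. It has probability at least $1/3$. On it, $B$ is within $C\sqrt\ep\,n$ of the latter matrix in Hilbert--Schmidt norm, and $\sum\tau_{ij}\le C\sqrt\ep\,n^2$. Together with $\Omega\le e^{\ep n^2}$, this shows that $B$ satisfies the three conditions of Lemma \ref{repair} with a parameter tending to $0$ with $\ep$.

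By the continuity of $I_r$, the matrix $A-m_*\mathbf J$ is therefore $x$-confined with probability at least $e^{-(I_r(x)+o(1))n^2}$. All the lower bounds follow by interlacing, since $m_*=0$ for symmetric $\nu$ and $m_*>0$ if $\nu$ has positive mean. \qed

\ProofOf{Lemma \ref{value}}
Put $f_*=f_\nu(c_*)=-\KL(\nu_{c_*}|\nu)-a/2$. We compare $\nu^0$ with the Gaussian measure
$$\mathsf g=e^{f_*+c_*z^2/2}N(0,D)=e^bN(0,\varsigma^2),\qquad \varsigma^2=\frac D{1-a},\quad b=f_*-\frac12\log(1-a).$$
By (\ref{Phi}), $x/\varsigma=u$ and $I=\Phi(u)-b/2$. For $j=1,2$ define
$$\Gamma^j_\gamma(c)=f_*+\max_{\tau\le j}\Big(\frac a2(1+\tau)-\frac D2ce^\tau-\gamma\varphi(\tau)\Big).$$
For $\mu=\nu^0$ and for $\mu=\mathsf g$, the measure $e^{-f_*-c_*z^2/2}\mu$ is a probability measure with mean $0$ and variance $D$. Using its dilations as $\hat\mu$, we get, on any bounded interval and for a suitable finite $\mathcal T\subset(-\infty,j]$,
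\begin{equation}\label{glow}
g_{\D_\gamma(\mu)}\ge\Gamma^j_\gamma-\delta .
\end{equation}
We claim that $C_1$ and $\gamma$ can be chosen so that, for any $\bar c$ and all $x$ close enough to $2\sigma$,
\begin{equation}\label{fup}
f_{\nu^h}\le\Gamma^1_\gamma\ \text{ on }[0,e\bar c],\qquad f_{\mathsf g}\le\Gamma^1_\gamma\ \text{ on }[0,\infty).
\end{equation}

Write $\Delta=c-c_*$. For $c\le1/2$, the optimal $m$ in $f_{\nu^h}(c)$ is the fixed point of a smooth contraction. Hence $f_{\nu^h}(c)+C_1h^2$ is smooth in $(c,h)$, with second derivatives bounded independently of $x$. Its gradient at $(c_*,0)$ is $(-D/2,0)$. Also $f_{\mathsf g}=f_*-\frac12\log(1+D\Delta)$. So for a large $C_1\ge1$, all these functions satisfy
$$f(c)\le f_*-D\Delta/2+C_1\Delta^2\qquad(0\le c\le1/2).$$
Put $C_2=16C_1/\sigma^2$ and $\gamma=C_1/(2C_2^2)$. We may assume that $D\ge\sigma^2/2$, $c_*\le1/C_2$ and $a\le2\gamma$. For $|\Delta|\le1/C_2$, the choice $\tau=-C_2\Delta$ gives
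$$\Gamma_\gamma^1\ge f_*-D\Delta/2+\big(DC_2/4-(a/2+\gamma)C_2^2\big)\Delta^2\ge f.$$
For $\Delta\ge1/C_2$, monotonicity gives $f\le f_*-6\gamma$, while $\tau=\log(c_*/c)$ gives
$$\Gamma^1_\gamma\ge f_*-\gamma-\tfrac a2\log(c/c_*).$$
Since $a\log(1/c_*)\to0$, this proves (\ref{fup}) on any bounded interval. The rest follows because $f_{\mathsf g}(c)+\frac a2\log c$ decreases for $c\ge c_*$.

(a) By Lemmas \ref{gauss} and \ref{model}(a), $Z(\{\mathsf g\})\ge e^{-(I+\ep/2)n^2}$ if $\kappa$ is small. By (\ref{glow}) and (\ref{fup}), Lemma \ref{compare}(a) lets us replace $\{\mathsf g\}$ by $\D_\gamma(\nu^0)$.

(b) By Lemma \ref{model}(c), we may assume that $H$ is constant on blocks. From (\ref{fup}) and $\varphi(\tau+\tau')\le2\varphi(\tau)+2\varphi(\tau')$ we obtain
$$f_{\D_{\gamma/2}(\nu^h)}\le\Gamma^2_{\gamma/4}\quad\text{on }[0,\bar c].$$
Let $\F'=\D_{\gamma/4}(\mathsf g)$, with an index set in $(-\infty,2]$ as in (\ref{glow}). For $x$ near $2\sigma$, the members of all these families with $\tau\ge-1$ have variance bounded below, and the others have mass at most $e^{-\gamma/8}$. This determines $\varrho$ in terms of $\nu$ alone, and then $\psi$ and $\bar c$.

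Now choose $x_0$ so that (\ref{fup}) holds, all masses are at most $e^{\psi/100}$, and $a,I\le\psi/20$. None of these choices depends on $\kappa$ or $\mathcal T$. If $Z<e^{-In^2}$ we are done. Otherwise Lemma \ref{compare}(b) applies, and it suffices to bound $\tilde Z(\F')$.

Let $\mathcal N(\tau)=E\,\Omega_S\big((\varsigma e^{\tau_{ij}/2}G^\circ_{ij})\big)$. We claim that $\log\mathcal N$ is concave in $\tau=(\tau_{ij})$. We use the argument of the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. It rests on their inequality $\mathrm{Var}\,\phi\le\frac12E|\nabla\phi|^2$, which holds if $E\nabla\phi=0$ and the measure has a log-concave density with respect to the standard Gaussian.

The function $\Omega_S$ is log-concave by Pr\'ekopa's theorem. It is invariant under changing the signs of all rows and columns of a group, so the measure it induces on $G^\circ$ is centered. The second derivative of $\log\mathcal N$ in a direction $(e_{ij})$ is
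$$\mathrm{Var}\Big(\tfrac12\sum e_{ij}(G^\circ_{ij})^2\Big)-\tfrac12\sum e_{ij}^2E(G^\circ_{ij})^2\le0,$$
which proves the claim.

Permutations preserving the partition act transitively on the entries. So $\mathcal N$ does not decrease when all $\tau_{ij}$ are replaced by their average. Let $|S|=\theta n$ with $\theta\ge1/2$. Lemmas \ref{model}(a,b) and \ref{gauss}, and then the convexity of $\Phi$ in $\log u$, give
$$\frac{\log Z_S(\F')}{n^2}\le\theta^2\sup_\tau\Big(\frac b2+\frac{a\tau}4-\Phi\Big(\frac{ue^{-\tau/2}}{\sqrt\theta}\Big)\Big)+\frac\ep2
=-\theta^2\Big(I+\frac a4\log\theta\Big)+\frac\ep2 .$$
This is at most $-I+\psi(1-\theta)+\ep/2$. For $\theta<1/2$ the same bound follows from Lemma \ref{model}(a). Thus $\tilde Z(\F')\le e^{-(I-\ep/2)n^2}$. \qed

\ProofOf{Lemma \ref{repair}}
It suffices to prove the conclusion with $C\eta^{1/4}$ in place of $\eta$. Choose $0<b_0<1$ and probability measures $\nu_\pm$ with means $\pm b_0$ and bounded densities with respect to $\nu^0$. Consider the compact convex set of symmetric matrices
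$$B'_{ij}=(1-p_{ij})B_{ij}+e_{ij},\qquad 0\le p_{ij}\le1,\quad |e_{ij}|\le b_0p_{ij},\quad\sum p_{ij}\le2\eta n^2 .$$
We first show that, with probability tending to $1$, it contains an $x$-confined matrix.

If not, separation gives a symmetric $T$, positive semidefinite when $r=1$, with $\ip T{B'}>x\sqrt n\|T\|_1$ for all $B'$. Normalize so that $\sum|T_{ij}|=n^2$. Taking $B'=B$ shows that $\|T\|_1\le Cn^{3/2}$. For $N\ge1/\eta$, let $\cl$ clip each entry to $[-N,N]$. Take $1-p_{ij}=(1-\eta)\min(1,N/|T_{ij}|)$ and $e_{ij}=-b_0\eta\,\mathrm{sign}\,T_{ij}$. With $\eta'=b_0\eta/4$, this gives
\begin{equation}\label{sep}
\ip{\cl T}B>x\sqrt n\|T\|_1+4\eta'n^2 .
\end{equation}

Write $T=T'+T''$, where $T'$ carries the $\lceil2^{-j}n\rceil$ eigenvalues of largest modulus. Put $\omega_j=1+\|T''\|_2^2/n^2$. The $i$-th singular value of $T$ is at most $\|T\|_1/i$, whence
$$\sum_{j\ge1}2^{-j}\omega_j\le1+2\|T\|_1^2/n^3\le C.$$
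As $\sum1/j$ diverges, for each $0<\zeta<1$ there is $j\le j_0(\zeta)$ with $j2^{-j}\omega_j\le\zeta$. Use this $j$, and take $N=\lceil M\omega_j\rceil$, where $M$ is a large integer depending only on $\eta'$.

Each entry of $\cl T-\cl T'-T''$ is at most $|T''_{ij}|$ in absolute value, and vanishes if $|T_{ij}|,|T''_{ij}|\le N/2$. By Cauchy--Schwarz, these absolute values sum to at most $4n^2/\sqrt M$. Let $H$ be $\cl T'$ rounded towards zero to multiples of $1/M$. Then
$$\ip{\cl T}B\le\ip{T''}B+\ip HB+\eta'n^2,\qquad \|H\|_2^2\le4Nn^2 .$$
Since $\|T''\|\le C2^j\sqrt n$, condition 2 gives
$$\ip{T''}B\le x\sqrt n\|T\|_1+C2^j\sqrt\ep\,n^2 .$$

We now count the possible $H$. By Warren's theorem \cite{Wa}, $p$ quadratic polynomials in $q\le p$ variables have at most $(Cp/q)^q$ sign patterns. Apply this to the entries of $T'$ minus the rounding thresholds, with $q=2n\lceil2^{-j}n\rceil$. For given $j$ and $N\le2M2^j$, there are at most
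$$\exp(C_Mj2^{-j}n^2)\le\exp(2MC_M\zeta n^2/N)$$
matrices $H$. Condition 3, applied to $\eta'H/(CN)$, gives
$$\Pr[\ip HB\ge\eta'n^2]\le\exp\big(-\eta'^2n^2/(CN)+\ep n^2\big).$$
Choose $\zeta$ small, and then $\ep$ small. There are finitely many pairs $(j,N)$. So with probability tending to $1$, every possible $H$ has $\ip HB<\eta'n^2$, which contradicts (\ref{sep}).

Fix an $x$-confined $B'$. Independently for each entry outside the diagonal blocks, with probability $p_{ij}$ replace $B_{ij}$ by a sample from the mixture of $\nu_\pm$ with mean $e_{ij}/p_{ij}$. The result has conditional mean $B'$, apart from the diagonal blocks, whose norm is bounded. Delete the at most $2\sqrt\eta\,n$ indices with $\sum_jp_{ij}>\sqrt\eta\,n$.

For independent centered entries, Lata\l a's inequality \cite{La} states that
$$E\|X\|\le C\max_i\Big(\sum_jEX_{ij}^2\Big)^{1/2}+C\Big(\sum_{i,j}EX_{ij}^4\Big)^{1/4}.$$
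Hence, with probability at least $1/2$, the remaining matrix is $(x+C\eta^{1/4})$-confined and at most $3\eta n^2$ entries were replaced. Summing over the sets of replaced entries, we see that on this event the new law has density at most $\exp((I+\ep+C\eta\log(1/\eta))n^2)$. A union bound over the $2^n$ sets of deleted indices proves the claim for every order between $(1-3\sqrt\eta)n$ and $(1-2\sqrt\eta)n$. These orders cover all large integers. \qed

\section{Proof of Lemmas \ref{compare} and \ref{model}}

We start by describing what happens when a group $P$ is added to a union of groups $S_0$ of size $d$. Fix the positive definite matrices $K_w$ on $S_0$, which we call the {\em minor}. Let $\mathcal E\subset\R^d$ be the space of vectors constant on groups.

Row $i\in P$ of $B$, restricted to $S_0$, is a vector $z_i$. The same part of $L_w$ is $u_{iw}+m_w$, with $u_{iw}\in\mathcal E$ and $m_w\in\mathcal E^\perp$. Put
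$$\xi_{iw}=x^{-1}K_w^{-1/2}(z_i-u_{iw}-m_w),\qquad s_{iw}=1-|\xi_{iw}|^2/n,\qquad \xi_i=(\xi_{iw})_{w\in W}.$$
The Schur complement on $P$ is $(\sqrt{s_{iw}s_{i'w}}R_{ii'})$, where $R=R_w$ has unit diagonal. It is otherwise arbitrary, because the diagonal block of $L_w$ is free. Integrating over the $R_w$ gives
$$C_n\prod_{i\in P}F(\xi_i),\qquad F(\xi_i)=\prod_w(s_{iw})_+^q,\qquad q=(\kappa n+\beta-1)/2,$$
where $C_n$ tends to a positive constant. Each $R_w$ is independent of the rest, has density proportional to $\det_+(R)^{\kappa n/2}$, and tends to $\Id$ in probability.

Let $\omega$ record, for the blocks between $P$ and $S_0$, the colors of the columns and the assignments of measures to pairs of colors. Given $\omega$, the rows carry a product of copies of one measure $\lambda_\omega$, which is itself an average of product measures. Put
$$Y_\omega(m)=\int F(\xi)\,\lambda_\omega(dz)\,du,\qquad \mathcal Z_P=E_\omega\int Y_\omega(m)^\beta\,dm .$$
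Under the resulting {\em group law}, $(\omega,m)$ has density proportional to $Y_\omega(m)^\beta$. Given $(\omega,m)$, the $\xi_i$ are independent and identically distributed.

Since $\tr K_w\le n$, any $k$-dimensional section or projection of the ellipsoid $\{z:z^TK_w^{-1}z\le x^2n\}$ has volume at most $(Cn/k)^k$. The measure $dm$ includes a Jacobian of at most $\beta^n$. Hence, with an absolute constant $C$,
\begin{equation}\label{vol}
\int F\,du\le\beta^{Cn/\beta},\qquad \iint F\,du\,dm\le\beta^{Cn}.
\end{equation}

We need three auxiliary lemmas. The first concerns the group law, the second is a general limit theorem, and the third evaluates the integral over one block.

\begin{lemma}\label{group}
There are $s_0,C>0$, depending only on $\kappa$, and an event $\G$ of probability tending to $1$ as $n\to\infty$, uniformly in the minor and the families, with the following properties. On $\G$ all $s_{iw}\ge s_0$. The vector $\xi=(\xi_i)_{i\in P}$ satisfies
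\begin{equation}\label{sg}
E\,1_\G e^{\ip v\xi}\le4^\beta e^{C|v|^2}\quad\text{for all }v.
\end{equation}
If $T\subset\G$ is an event of probability at least $p$, possibly involving extra randomness, and $X=E[\xi\xi^T\mid T]$, then
\begin{equation}\label{cov}
\tr(X-C\,\Id)_+=O(1),\qquad\sum_{i\ne i'}\|X_{ii'}\|_2^2\le Cn\log\beta+O(1).
\end{equation}
Here $O(1)$ may depend on $\kappa,\beta,p$.
\end{lemma}

\Proof Translating $\xi_i$ by $v$ amounts to translating $m$ by some fixed $v'$. Thus
$$E[F(\xi_i+v)/F(\xi_i)\mid\omega,m]\le Y_\omega(m+v')/Y_\omega(m).$$
By the translation invariance of $dm$,
\begin{equation}\label{holder}
\big\|E[F(\xi_i+v)/F(\xi_i)\mid\omega,m]\big\|_{L^\beta}\le1 .
\end{equation}
Average over $v$ in the ball of radius $2\sqrt n$. For a fraction at least $16^{-n}$ of these $v$ we have $|\xi_i+v|\le\sqrt n/2$. So $E[1/F(\xi_i)]\le e^{Cn}$. For small $s_0$, the event $\G_i=\{\min_ws_{iw}\ge s_0\}$ therefore has probability at least $1-e^{-n}$.

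On $\G_i$, for $|v|\le s_0\sqrt n/6$,
$$\log\frac{F(\xi_i-v)}{F(\xi_i)}\ge\sum_w\frac{2q}{ns_{iw}}\ip{v_w}{\xi_{iw}}-C|v|^2,\qquad\frac{2q}{ns_{iw}}\ge\kappa .$$
Apply this to the at most four vectors obtained from $v/\kappa$ by setting some of the $v_w$ to zero. One of them keeps exactly the positive terms. By (\ref{holder}),
$$\chi_v=E[1_{\G_i}e^{\ip v{\xi_i}-C|v|^2}\mid\omega,m]\quad\text{satisfies}\quad\|\chi_v\|_{L^\beta}\le4 .$$
For larger $v$ this is trivial, since $\chi_v\le1$ once $C$ is large. Conditional independence and H\"older's inequality give (\ref{sg}) for any $\G\subset\bigcap\G_i$.

The ball of radius $\sqrt n$ has a $\sqrt n/\beta$-net of size at most $(3\beta)^{2n}$, and $\log\chi_v$ is $C\sqrt n$-Lipschitz on that ball. By Markov's inequality, $\sup_v\chi_v\le\beta^{Cn/\beta}$ with probability tending to $1$. Let $\G$ be the intersection of this event with the $\G_i$.

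For a projection $\Pi$ of rank $k$, integrating (\ref{sg}) over a Gaussian $v$ gives $E\,1_\G e^{|\Pi\xi|^2/C}\le4^\beta2^k$. By Jensen's inequality, $\tr\Pi X\le Ck+O(1)$. This is the first part of (\ref{cov}).

For the second part, split $P=P_1\cup P_2$ so that $M=X_{P_1P_2}$ has $\|M\|_2^2$ at least a quarter of the sum. Integrating first over the rows in $P_1$, we get
$$E\,1_\G\exp\big(\lambda\ip{\xi_{P_1}}{M\xi_{P_2}}-C\lambda^2|M\xi_{P_2}|^2\big)\le\beta^{Cn}.$$
Jensen's inequality on $T$ and the first part give $(\lambda-C\lambda^2)\|M\|_2^2\le Cn\log\beta+O(1)$. Take $\lambda$ small. \qed

Inner products of independent log-concave vectors were studied by Jiang, Lee and Vempala \cite{JLV}. The next lemma needs only a subgaussian bound.

\begin{lemma}\label{clt}
Fix $k$ and $M$. For each $n$, let $\zeta$ be a random $d\times k$ matrix, $d\le n$, with $Ee^{\ip U\zeta}\le Me^{M\|U\|_2^2}$ for all $U$. Let $s$ be a random variable on the same space, with values in a fixed compact subset of a Euclidean space. Let $(\zeta',s')$ be an independent copy, and put $h=\zeta^T\zeta'/\sqrt n$.

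Along a subsequence, $(s,s',h)$ converges in law. In the limit there is a random covariance $V$ such that, given $(s,s',V)$, the matrix $h$ is centered Gaussian with covariance $V$.

Moreover, $V$ lies almost surely in the closed convex hull of the limit points of $E[h\otimes h\mid T\times T']$, where $T,T'$ range over sequences of events for the two copies with probabilities bounded away from zero.
\end{lemma}

\Proof Take independent copies $(\zeta^p,s^p)$, $p\ge1$, and put $h^{pq}=(\zeta^p)^T\zeta^q/\sqrt n$. Apply the hypothesis to the $\zeta^q$, linearize the resulting square by a Gaussian integral, and apply it to the $\zeta^p$. For fixed $m$ and $B$ and large $n$, this gives
\begin{equation}\label{cluster}
E\exp\sum_{p\le m<q\le2m}\ip B{h^{pq}}\le M^{2m}e^{Cm^2\|B\|_2^2}.
\end{equation}
So along a subsequence the array $(s^p,h^{pq})_{p\ne q}$ converges in law, together with all exponential moments.

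The limit is exchangeable, and its restrictions to disjoint index sets are independent. By the Aldous--Hoover theorem \cite{Ka}, it can be represented using independent uniform $\alpha_p\in[0,1]$. Each $s^p$ is a function of $\alpha_p$. Given all the $\alpha_p$, the $h^{pq}$ with $p<q$ are independent, with laws depending only on $(\alpha_p,\alpha_q)$. Let $\Lambda_{\alpha\alpha'}(B)$ be the logarithm of the Laplace transform of these laws.

In (\ref{cluster}), restrict the first $m$ and the last $m$ of the $\alpha_p$ to two sets of positive measure. Apply Jensen's inequality and let $m\to\infty$. We find that every average of $\Lambda(B)$ over a rectangle is at most $C\|B\|_2^2$. Since $\Lambda(B)\ge-\Lambda(-B)$,
\begin{equation}\label{quad}
|\Lambda_{\alpha\alpha'}(B)|\le C\|B\|_2^2\quad\text{almost everywhere.}
\end{equation}

Fix a finite set $\mathcal U$ of $k\times l$ matrices containing $0$. For $y=(\alpha,U)$ and $y'=(\alpha',U')$ in $[0,1]\times\mathcal U$, put $\lambda(y,y')=\Lambda_{\alpha\alpha'}(UU'^T)$. We claim that $\lambda$ is a positive semidefinite kernel.

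First consider the kernel $\mathcal W_m=\exp\sum_{p,q\le m}\lambda(y_p,y'_q)$ on $m$-tuples. For $j\ge3$, $\tr\mathcal W_m^j$ is the limit of the corresponding traces of the kernels
$$\exp\Big(\Big\langle\sum_p\zeta^pU_p,\sum_q\zeta'^qU'_q\Big\rangle\Big/\sqrt n\Big),$$
which are positive semidefinite. So $\tr(\mathcal W_m^3\pi(\mathcal W_m)^2)\ge0$ for all polynomials $\pi$, and $\mathcal W_m$ has no negative eigenvalue.

In particular $e^\lambda$ is bounded and positive semidefinite. By its spectral decomposition, it equals $\ip{\phi(y)}{\phi(y')}$ almost everywhere for a bounded measurable map $\phi$ into $\ell^2$. It is also bounded away from zero. So for any $\ep>0$ there is a countable partition into cells such that $\lambda$ is essentially within $\ep$ of a constant on each product of two cells.

Apply Cauchy--Schwarz for $\mathcal W_m$ to the indicators of two products of $m$ cells, take logarithms, and divide by $m^2$. This gives
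$$2\lambda(\mu,\mu')\le\lambda(\mu,\mu)+\lambda(\mu',\mu')+C\ep$$
whenever $\mu,\mu'$ are mixtures of finitely many normalized cells with rational weights. Approximating and letting $\ep\to0$, we get $\lambda(\mu,\mu)\ge0$ for all signed $\mu$ with bounded density and total mass zero. The last condition can be dropped, since $\lambda$ vanishes when $U=0$. This proves the claim.

Fix $B$ and bounded functions $\phi_1,\phi_2$ on $[0,1]$. For $v\in\R^l$ let
$$\mu_v=\phi_1\,d\alpha\otimes\delta_{B\otimes v^T}+\phi_2\,d\alpha\otimes\delta_{\Id\otimes v^T}.$$
Then $\lambda(\mu_v,\mu_{v'})=\vartheta(\ip v{v'})$ for a continuous $\vartheta$ that does not depend on $l$. This kernel is positive semidefinite for every $l$. Schoenberg's theorem \cite{Sch} says that a continuous function of the inner product which is positive semidefinite on spheres of all dimensions is a power series with nonnegative coefficients. We apply it to spheres of every radius. By (\ref{quad}), $|\vartheta(z)|\le Cz^2$, so $\vartheta$ is a multiple of $z^2$.

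Extracting the term bilinear in $\phi_1,\phi_2$ gives $\Lambda(zB)=z^2\Lambda(B)$ almost everywhere, for all rational $z,B$ and hence for all $z,B$. So $h^{12}$ is centered Gaussian given $(\alpha_1,\alpha_2)$. Let $V$ be its covariance.

Finally, let an affine function $\mathsf l$ be nonpositive on the convex hull in the statement. Then $\sup_{T,T'}E[\mathsf l(h\otimes h)1_{T\times T'}]\to0$. For a bounded kernel, the maximal integral over a rectangle can be estimated to any accuracy from a sample of bounded size \cite[Ch.~10]{Lo}. By truncation and uniform integrability, this supremum therefore passes to the limiting array. So $\mathsf l(V)$ has nonpositive integral over every rectangle, and $\mathsf l(V)\le0$ almost surely. \qed

In the next lemma, $\Sigma$ is a symmetric matrix indexed by triples $(i,j,w)$, with $i,j\le\beta$ and $w\in W$. Its diagonal $W\times W$ blocks are $\Sigma_{ij}$, and $\Sigma_0$ is their direct sum. Put $c_{ij}=\mathbf1^T\Sigma_{ij}^{-1}\mathbf1$ and
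$$\mathcal J(\F)=\iint e^{-\mathbf y^T\Sigma^{-1}\mathbf y/2}\,\rho_\F(dz)\,d\ell,\qquad\mathbf y_{ijw}=z_{ij}-\ell_{ijw},$$
where each $\ell_w$ ranges over the blocks of the form $(p_i+q_j)$.

\begin{lemma}\label{block}
Fix $C$ and $\F$. Suppose that $C^{-1}\Id\preceq\Sigma\preceq C\,\Id$ and $\|\Sigma-\Sigma_0\|_2^2\le C\beta\log\beta$. Suppose also that for each $w,w'$ there are vectors of length at most $C$ with $(\Sigma_{ij})_{ww'}=\ip{\mathbf p_i}{\mathbf q_j}$. Then, as $\beta\to\infty$,
$$\sum_{i,j}g_\F(c_{ij})-o(\beta^2)\le\log\mathcal J(\F)\le\sum_{i,j}f_\F(c_{ij})+o(\beta^2).$$
\end{lemma}

\Proof Fix $\ep>0$. There is a projection $\Pi$ of rank $o(\beta^2)$ with $\Sigma\preceq(1+\ep)\Sigma_0+C\Pi$. By Gaussian convolution,
$$e^{-\mathbf y^T\Sigma^{-1}\mathbf y/2}\le e^{o(\beta^2)}E\exp\Big(-\frac{(\mathbf y-\mathbf g)^T\Sigma_0^{-1}(\mathbf y-\mathbf g)}{2(1+\ep)}\Big),\qquad\mathbf g\sim N(0,C\Pi).$$
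For fixed $\mathbf g$ and $\ell$ the right side factors over the entries. Completing squares bounds its integral against $\rho_\F$ by $\exp(\sum f_\F(c_{ij}/(1+\ep))+o(\beta^2))$. The region $|\ell|\le\beta^2$ has volume $e^{o(\beta^2)}$. The rest contributes at most $e^{O(\beta^2)-\Omega(\beta^4)}$ to $\mathcal J$, by the subgaussian tails. The upper bound follows from the continuity of $f_\F$.

For the lower bound, project the vectors $\mathbf p_i,\mathbf q_j$ randomly to a bounded dimension and round them. This gives colorings of the rows and columns, with a number of colors independent of $\beta$, such that $c_{ij}$ is within $\ep$ on average of a function $\bar c_{ij}$ of the two colors.

For each pair of colors choose $\mu$ and $\hat\mu$ nearly attaining $g_\F(\bar c_{ij})$. By compactness, a fixed finite list of choices suffices for any given accuracy. This choice of colors and measures has weight $e^{-o(\beta^2)}$ in $\rho_\F$.

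Restrict $\ell$ to a centered unit cube, and apply Jensen's inequality with $z$ drawn from the product of the $\hat\mu_{ij}$. The entries are independent and centered, and $\|\Sigma^{-1}-\Sigma_0^{-1}\|_2=o(\beta)$. So
$$E\,\mathbf y^T\Sigma^{-1}\mathbf y=\sum c_{ij}Ez_{ij}^2+o(\beta^2),$$
and the lower bound follows. \qed

\ProofOf{Lemma \ref{model}}
(a) Integrating one group at a time and using (\ref{vol}) gives $\Omega_S\le\beta^{Cn^2/\beta}$. The space $\mathcal L$ has dimension at most $n^2/\beta+\beta n$. By the usual net argument, at least half of a centered cube of side $\delta/C$ in it consists of matrices of norm at most $\delta\sqrt n/2$. For these, $K_w\succeq(\delta/4)\Id$. This gives the lower bound.

(b) Let $N_w$ be the block diagonal part of $K_w-\Id$. Its entries in a group are $\ip{\xi_{iw}}{\xi_{i'w}}/n+o(1)$ in probability, and are bounded by $1$. Partition $\G$ according to the values of these normalized inner products, rounded to multiples of $1/\beta$. On every part of non-negligible probability apply (\ref{cov}), with $|\tr X_{iw,i'w}|^2\le n\|X_{ii'}\|_2^2$. Summing over the groups gives $E\|N_w\|_2^2\le Cn\log\beta/\beta$.

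The matrix $wB/(x\sqrt n)$ differs from $\Id+N_w-K_w$ by a matrix of rank at most $2n/\beta$. Since $K_w\succ0$, the claim follows from Markov's inequality.

(c) The rows of a group $P$ now have different functions $Y_{i,\omega}$, and the integrand contains $\prod_iY_{i,\omega}(m)$. By H\"older's inequality, $Z$ does not decrease when all rows of $P$ copy the families of a suitable one of them. Do this for each group in turn. \qed

\ProofOf{Lemma \ref{compare}}
We replace the families by $\F'$ one block at a time. It suffices to lose at most a factor $e^{2\delta\beta^2}$ in each step.

(a) Let the block join the groups $P$ and $Q$, and fix the minor on the other groups. Let $(\xi,s)$ and $(\xi',s')$ be independent, with the group laws of $P$ and $Q$ over this minor. Put $h_{ijw}=\ip{\xi_{iw}}{\xi'_{jw}}/\sqrt n$. In the Schur complement on $P\cup Q$, the entry $(i,j)\in P\times Q$ is $-(w\mathbf y_{ijw}/x+h_{ijw})/\sqrt n$.

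Integrate over the two diagonal blocks. The minor then receives the weight $C_n^2\mathcal Z_P\mathcal Z_Q\,E\Psi_\F$, where
\begin{gather*}
\Psi_\F=\iint\prod_w\Theta_n\bigg(\Big(\frac{w\mathbf y_{ijw}/x+h_{ijw}}{(s_{iw}s'_{jw})^{1/2}}\Big)_{i,j}\bigg)\rho_\F(dz)\,d\ell,\\
\Theta_n(U)=E\det{}_+\big(\Id-R'^{-1/2}U^TR^{-1}UR'^{-1/2}/n\big)^{\kappa n/2}.
\end{gather*}
Only $\Psi_\F$ depends on the family $\F$ of our block. Since $R,R'\preceq\beta\,\Id$, we have $\Theta_n(U)\le e^{-\kappa\|U\|_2^2/(2\beta^2)}$. Also $\Theta_n(U)\to e^{-\kappa\|U\|_2^2/2}$ uniformly. So $\Psi_\F$ is bounded, and converges uniformly on $\{s,s'\ge s_0\}$ to a continuous function of $(s,s',h)$.

We claim that
\begin{equation}\label{step}
E\Psi_{\F_i}\le e^{3\delta\beta^2/2}E\Psi_{\F'}
\end{equation}
for large $\beta,n$, uniformly in the minor and in the other blocks. If not, take a sequence of counterexamples with $\beta$ fixed and $n\to\infty$. Condition both groups on their events $\G$. Apply Lemma \ref{clt} to the matrix whose columns are all the $\xi_{iw}$ and $\xi'_{jw}$, reading $P$ from one copy and $Q$ from the other.

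In the limit, $h$ is a Gaussian mixture. Its covariance $V$ lies in the closed convex hull of limits of matrices
$$V_{ijw,i'j'w'}=\ip{X_{iw,i'w'}}{X'_{jw,j'w'}}/n,$$
with $X,X'$ as in (\ref{cov}). By (\ref{cov}), these limits have three properties, with $C$ depending only on $\kappa$:
\begin{itemize}
\item they have norm at most $C$;
\item the squares of their entries with $(i,j)\ne(i',j')$ sum to at most $C\beta\log\beta$;
\item $V_{ijw,ijw'}=\ip{\mathbf p_i}{\mathbf q_j}$ for vectors of length at most $C$.
\end{itemize}
Each property defines a closed convex set, so $V$ has all three almost surely.

Integrating out $h$, we find that $E\Psi_\F$ converges to $E[\mathcal A\,\mathcal J(\F)]$. Here $0<\mathcal A\le1$ does not depend on $\F$, and
$$\Sigma=x^2\Big(\mathrm{diag}(s_{iw}s'_{jw}/\kappa)+(ww'V_{ijw,i'j'w'})\Big).$$
This $\Sigma$ satisfies the hypotheses of Lemma \ref{block}, and $c_{ij}\le c_\kappa:=2\kappa/(\sigma s_0)^2$. For large $\beta$ that lemma gives $\mathcal J(\F_i)\le e^{5\delta\beta^2/4}\mathcal J(\F')$. The limits are positive, so this is a contradiction. This proves (\ref{step}) and part (a).

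(b) Throughout the replacement we have $\tilde Z\ge e^{-\psi n^2/10}$, by induction. Let $S$ attain the current maximum. Since $Z_S\le e^{\psi n^2/100}$, we have $|S|\ge0.89n$. If our block is not inside $S$, nothing is lost. Otherwise let $S_0=S\setminus(P\cup Q)$.

It suffices to prove (\ref{step}) for a set of minors on $S_0$ of Gibbs probability at least $1/2$. The argument of (a) does so once we know that $c_{ij}\le\bar c$. Now $1/c_{ij}$ is the minimum of $\alpha^T\Sigma_{ij}\alpha$ over $\alpha\in\R^W$ with $\sum\alpha_w=1$. So, by Lemma \ref{clt}, it is enough to find $v_0=v_0(\varrho,\sigma)>0$ such that for all these $\alpha$,
\begin{equation}\label{nondeg}
E\Big[\Big(\sum_w\alpha_wwh_{ijw}\Big)^2\,\Big|\,T\times T'\Big]\ge v_0-o(1).
\end{equation}

From now on all constants depend only on $\varrho$ and $\sigma$, and $\psi$ is chosen last, much smaller than the others. Call a matrix {\em $\eta$-large} if it has at least $\eta n$ singular values that are at least $\eta$.

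{\em A small ball bound.} For each $\eta$ there is $\eta'>0$ with the following property. For any $\eta$-large $M$ and any $v$, a product of at most $n$ regular measures gives the set
\begin{equation}\label{ball}
\{z:|Mz-v|^2\le\eta'n\}
\end{equation}
mass at most $2e^{(\psi-\eta')n}$. We may assume that $M$ is $\eta$ times a projection of rank $\lceil\eta n\rceil$. If at least $\eta n/2$ factors have mass at most $e^{-\varrho}$, the bound is trivial. Otherwise condition on those coordinates and apply the Hanson--Wright inequality to the rest. We use it in the following form \cite{RV}: for independent, uniformly subgaussian coordinates of unit variance,
$$\Pr[|Mz-v|\le\|M\|_2/2]\le2\exp\big(-\|M\|_2^2/(C\|M\|^2)\big).$$

{\em The good minors.} We show that with Gibbs probability tending to $1$:
\begin{enumerate}
\item $\mathcal Z_P,\mathcal Z_Q\ge e^{-5\psi\beta n}$;
\item $M_\alpha=\sum_w\alpha_wwK_w^{-1}$ is $\eta$-large for all $\alpha$ with $\sum\alpha_w=1$, for a constant $\eta>0$.
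\end{enumerate}
By (\ref{vol}), always $\mathcal Z_P,\mathcal Z_Q\le e^{2\psi\beta n}$. So minors violating property 1 contribute $O(e^{-3\psi\beta n})Z_{S_0}$ to $Z_S$. On the other hand, $Z_S\ge e^{-2\psi\beta n}Z_{S_0}$ by the maximality of $S$.

The $k$-th largest eigenvalue of $K_w$ is at most $n/k$. This gives property 2 for $r=1$. For $r=2$, fix disjoint unions of groups in $S_0$ of sizes about $n/4$ and $n/2$. On the corresponding rectangle, the matrix
$$K_1M_\alpha K_{-1}=\alpha_1K_{-1}-\alpha_{-1}K_1$$
equals $B/(x\sqrt n)$ up to rank $4n/\beta$. By the singular value inequalities for products, it suffices to show that this rectangle of $B/\sqrt n$ is large.

Expose its rows one at a time. By (\ref{ball}), outside a set of mass $e^{-n^2/C}$, at least half of them are at distance at least $\sqrt n/C$ from the span of the previous ones. Outside a set of mass $e^{-n^2}$ we have $\|B\|_2\le Cn$. Comparing the product of the singular values of these rows with the sum of their squares, we see that half of the singular values are at least $\sqrt n/C$. The exceptional sets are negligible, by Lemma \ref{model}(a) and $Z_S\ge e^{-\psi n^2/10}$.

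{\em Proof of (\ref{nondeg}).} Fix a good minor. Let $\mathcal Rz=(x^{-1}K_w^{-1/2}z)_w$. By property 1 and (\ref{vol}),
$$\Pr[Y_\omega(m)\le e^{-6\psi n}]\le e^{-6\psi(\beta-1)n}\,e^{\psi n}\beta^{Cn}\,e^{5\psi\beta n}\to0$$
for large $\beta$. Suppose that $M\mathcal R$ is large. Projecting away at most $2n/\beta$ dimensions removes the dependence of $M\xi_i$ on $u_i$. Then (\ref{ball}) and (\ref{vol}) give
\begin{equation}\label{rowball}
\Pr[|M\xi_i|^2\le\eta'n]\le2\beta^{Cn/\beta}e^{(7\psi-\eta')n}+o(1)\to0 .
\end{equation}
The same holds for $\xi'_j$.

Let $\mathcal B$ multiply the $w$-component by $\alpha_ww$. Then $\mathcal R^T\mathcal B\mathcal R=M_\alpha/x^2$, and the left side of (\ref{nondeg}) equals $E[|M\xi_i|^2\mid T]/n$ for $M=(X'_{jj})^{1/2}\mathcal B$. By (\ref{rowball}), it suffices to show that $M\mathcal R$ is $\eta''$-large for a small constant $\eta''\le\eta/2$.

If it is not, the span of the top $\lceil\eta n\rceil$ singular vectors of $M_\alpha$ contains a subspace of dimension at least $\eta n/2$ on which $M\mathcal R$ has norm at most $\eta''$. Let $\Pi$ be the projection onto it. Then
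$$E[|\Pi\mathcal R^T\mathcal B\xi'_j|^2\mid T']=\|M\mathcal R\Pi\|_2^2\le\eta''^2n.$$
But $\Pi\mathcal R^T\mathcal B\mathcal R$ is $(\eta/4)$-large. For small $\eta''$ this contradicts (\ref{rowball}). This proves (\ref{nondeg}), and we may take $\bar c=1/(\sigma^2v_0)$. \qed

\section{Concluding remarks}

\begin{itemize}
\item We have not determined the lower tail for all $x<2\sigma$, and we have not computed $x_0$. Lemma \ref{compare}(a) requires no smallness. The essential use of the closeness of $x$ to the edge is in Lemma \ref{value}, where it rules out configurations in which a positive fraction of the entries is nearly deterministic. We expect such configurations to become optimal for smaller $x$.

\item For sign matrices the parameter $t$ runs out at $x=1$ when $r=1$, and at $x=\sqrt2$ when $r=2$. It is natural to ask whether the formulas remain valid down to these points.

\item Expanding (\ref{rate}) gives $I_r((2-\ep)\sigma)=r\ep^3/24+O(\ep^4)$ for every $\nu$. The leading term agrees with the left tail of the Tracy--Widom law, and the distribution of the entries affects only the higher order terms.

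\item A full large deviation principle for the spectral measure of a random sign matrix remains open. Our comparison uses the determinantal form of the weight $\Omega$, and we do not know how to extend it to arbitrary spectral events.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AKV} N. Alon, M. Krivelevich and V. H. Vu, On the concentration of eigenvalues of random symmetric matrices, Israel J. Math. 131 (2002).
\bibitem{Au} F. Augeri, Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices, Adv. Math. (2025).
\bibitem{AGH} F. Augeri, A. Guionnet and J. Husson, Large deviations for the largest eigenvalue of sub-Gaussian matrices, Comm. Math. Phys. 383 (2021).
\bibitem{BDG} G. Ben Arous, A. Dembo and A. Guionnet, Aging of spherical spin glasses, Probab. Theory Related Fields 120 (2001).
\bibitem{BG} G. Ben Arous and A. Guionnet, Large deviations for Wigner's law and Voiculescu's non-commutative entropy, Probab. Theory Related Fields 108 (1997).
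\bibitem{BC} C. Bordenave and P. Caputo, A large deviation principle for Wigner matrices without Gaussian tails, Ann. Probab. 42 (2014).
\bibitem{BH} T. Buc-d'Alch\'e and E. Hiesmayr, Formal large deviation principle for sub-Gaussian Wigner matrices, arXiv:2612.48245.
\bibitem{CDG} N. Cook, R. Ducatez and A. Guionnet, Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices, arXiv:2302.14823.
\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, J. Funct. Anal. 214 (2004).
\bibitem{DM} D. S. Dean and S. N. Majumdar, Extreme value statistics of eigenvalues of Gaussian random matrices, Phys. Rev. E 77 (2008).
\bibitem{FK} Z. F\"uredi and J. Koml\'os, The eigenvalues of random symmetric matrices, Combinatorica 1 (1981).
\bibitem{GH} A. Guionnet and J. Husson, Large deviations for the largest eigenvalue of Rademacher matrices, Ann. Probab. 48 (2020).
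\bibitem{GZ} A. Guionnet and O. Zeitouni, Concentration of the spectral measure for large matrices, Electron. Comm. Probab. 5 (2000).
\bibitem{JLV} H. Jiang, Y. T. Lee and S. Vempala, A generalized central limit conjecture for convex bodies, arXiv:1909.13127.
\bibitem{Ka} O. Kallenberg, Probabilistic Symmetries and Invariance Principles, Springer, 2005.
\bibitem{KV} M. Krivelevich and V. H. Vu, On the concentration of eigenvalues of random symmetric matrices, arXiv preprint, September 2000.
\bibitem{La} R. Lata\l a, Some estimates of norms of random matrices, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{Lo} L. Lov\'asz, Large Networks and Graph Limits, Amer. Math. Soc., 2012.
\bibitem{RV} M. Rudelson and R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, Electron. Comm. Probab. 18 (2013).
\bibitem{Sch} I. J. Schoenberg, Positive definite functions on spheres, Duke Math. J. 9 (1942).
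\bibitem{WZ} S. Wang and Q. Zeng, Lower tail large deviations of the extreme eigenvalue of $\beta$-ensembles, arXiv:2611.41242.
\bibitem{Wa} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968).
\end{thebibliography}

\end{document}
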